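\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\et}{\mathrm{et}}

\begin{document}

\title{On the relation of Galois cohomology to Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
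A motivic analogue of the infinite Severi--Brauer variety is constructed for Galois cohomology classes of every degree. More precisely, let $F$ be a field of characteristic zero and let $\alpha\in H^{n+1}(F,\mu_{p^s}^{\otimes n})$ be any class, not necessarily a symbol. Our main result provides smooth projective varieties $X_1,X_2,\dots$ splitting $\alpha$, and correspondences modulo $p$ between them, such that for every field extension $L/F$
\[
\alpha_L=0\quad\Longleftrightarrow\quad
\colim_i M(X_i)_L\;\cong\;\bigoplus_{j\ge 0}\FF_p(j)[2j]^{\oplus b_j}.
\]
The numbers $b_j$ are finite and depend only on $n$ and $p^s$. On the way we show that the spaces representing \'etale cohomology with finite coefficients, and the space of trivializations of $\alpha$, are motivically equivalent to unions of smooth affine varieties. We do not prove that a single $X_i$ is a generic splitting variety, but we give a criterion for this in terms of one cycle class.
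\end{abstract}

\section{Introduction}

The comparison of algebraic cobordism with $K$-theory by Panin, Pimenov and R\"ondigs \cite{PPR} rests on a feature of the classifying spaces of vector bundles. They are unions of smooth projective varieties, and their cohomology is that of a sum of Tate motives. The simplest of them is $\mathbf P^\infty$. Twisted by the Brauer class of an algebra $D$, it becomes the union of the Severi--Brauer varieties of the matrix algebras $M_i(D)$. The motive of this union is a sum of Tate motives exactly over the splitting fields of $D$. The present paper extends this picture from the Brauer group to cohomology of arbitrary degree. If $\mu_p\subset F$, it applies in particular to every element of Milnor $K$-theory modulo $p$ of degree at least two.

For a \emph{symbol} modulo $p$, the role of the Severi--Brauer variety is played by a norm variety \cite{SJ} and its Rost motive \cite{V1}. Both are built from the entries of the symbol, and the construction does not apply to sums of symbols. For arbitrary classes, Krashen \cite{Kr} constructed generic splitting schemes which are not of finite type. Our concern is the motive: we want it to come from smooth projective varieties, and to become pure Tate of finite type when the class is split.

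The motive $P=\colim M(X_i)$ is constructed in three steps. The trivializations of $\alpha$ form a motivic space $W$. The Eilenberg--MacLane space $K=K(\ZZ/p^s(n),n)$ acts on $W$, and $W\simeq K$ over every splitting field. Think of $W$ as a torsor $E$ under a split reductive group $G$. In that situation one obtains a pure motive by passing from $E$ to $E/B=E\times^G G/B$, as in \cite{PSZ}.

In the first step we supply a substitute for $G/B$. It is an $M(K)$-module $Y$ which is a sum of Tate motives and is built from free modules of nonpositive weight. We put
\[
P=M(W)\otimes_{M(K)}Y .
\]
In the second step we prove that $W$ and $K$ are unions of smooth affine varieties. This bounds the weights of $P$ from above. For $n=1$ it is the geometric classifying space of Totaro and Morel--Voevodsky \cite{To,MV}. For larger $n$ there are no representations to work with, and we use Gabber's rigidity theorem instead. In the third step we bound the weights of $P$ from below, by restricting to splitting fields. The two bounds force $P$ to be a colimit of Chow motives, by an argument modelled on Lazard's theorem on flat modules.

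The result falls short of what one would like most, namely one variety which has a zero-cycle of degree prime to $p$ exactly over the splitting fields of $\alpha$. Corollary~\ref{criterion} shows that such a variety exists as soon as one geometrically nonzero cycle class on $P$ is defined over $F$. We do not construct such a class in general.

\section{Recollection}

Throughout, $F$ is a field of characteristic zero and $p$ is a prime. Varieties need not be connected or equidimensional. We write $\Ch_*$ for Chow groups modulo $p$.

\subsection{Motives and weights}

Let $\DM(F)$ be the stable $\infty$-category of effective motives over $F$ with coefficients in $\FF_p$. Its unit is $\one$, and $M\{j\}=M(j)[2j]$. The functor $M$ from motivic spaces to $\DM(F)$ is symmetric monoidal, preserves colimits and commutes with extension of the base field. By the cancellation theorem, $\DM(F)$ is a full subcategory of the category of all motives. We pass to the latter when duals or negative twists are needed.

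Compact objects are called \emph{small}. Every motive is a filtered colimit of small ones. If $F$ is countable, there are only countably many small motives up to isomorphism, and countably many morphisms between any two of them.

The small motives carry Bondarko's Chow weight structure \cite{Bo}. We use the following properties.
\begin{itemize}
\item[(i)] The objects of weight $\le w$ are generated under extensions and retracts by the $M(Z)[r]$ with $Z$ smooth projective and $r\le w$. The same holds with both inequalities reversed. The objects of weight $0$ are the retracts of the $M(Z)$.
\item[(ii)] $\Hom(C,D)=0$ if $C$ has weight $\le w$ and $D$ has weight $\ge w+1$.
\item[(iii)] Every small $C$ lies in a triangle $C_{\le w}\to C\to C_{\ge w+1}$ whose outer terms have the indicated weights.
\item[(iv)] The motive of a smooth variety has weight $\le 0$.
\end{itemize}

\begin{definition}
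A motive $M$ is \emph{nonpositive} if every morphism from a small motive to $M$ factors through a small motive of weight $\le0$. It is \emph{nonnegative} if $\Hom(C,M)=0$ for all small $C$ of weight $\le -1$.
\end{definition}

Nonnegative motives are closed under sums, filtered colimits, extensions and the shift $[1]$.

\begin{lemma}\label{weights}
\textup{(a)} Nonpositive motives are closed under filtered colimits, extensions, the shift $[-1]$, and tensor product with small motives of weight $\le 0$.

\textup{(b)} If $M$ is both nonpositive and nonnegative, then every morphism from a small motive to $M$ factors through the motive of a smooth projective variety.
\end{lemma}

\begin{proof}
(a) Colimits and shifts are clear. For tensor products, write $M$ as a filtered colimit of small motives. Now let $M'\to M\to M''$ be a triangle with nonpositive ends, and let $C\to M$ have small source. Factor $C\to M''$ through a small $C''$ of weight $\le0$, and let $C_0$ be the fibre of $C\to C''$. The induced map $C_0\to M'$ factors through a small $C'$ of weight $\le 0$. Then $C\to M$ factors through the pushout $C'\sqcup_{C_0}C$, which is an extension of $C''$ by $C'$.

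(b) We may assume that the source $C$ has weight $\le0$. The morphism vanishes on $C_{\le-1}$, so it factors through $C_{\ge0}$. This object has weight $0$.
\end{proof}

\subsection{Tate motives}

For $\nu\ge0$ let $\cT^\nu$ be the thick subcategory, and $\cS^\nu$ the localizing subcategory, generated by the $\one\{j\}$ with $j\ge\nu$. The weight structure restricts to $\cT^\nu$. This means that the triangles in (iii) can be chosen in $\cT^\nu$, and that the objects of weight $0$ in $\cT^\nu$ are the finite sums of its generators. A \emph{pure Tate motive} is a direct sum of motives $\one\{j\}$. Recall that $\Hom(\one\{i\},\one\{j\})$ is $\FF_p$ for $i=j$ and zero otherwise.

\begin{lemma}\label{tatefactor}
Let $M\in\cS^\nu$ and let $C$ be small of weight $\le w$. Every morphism $C\to M$ factors through an object of $\cT^\nu$ of weight $\le w$.
\end{lemma}

\begin{proof}
It factors through some $T\in\cT^\nu$, and the composite $C\to T_{\ge w+1}$ is zero.
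\end{proof}

Every $M\in\cS^0$ has a slice filtration $\dots\to f^1M\to f^0M=M$. Here $f^\nu$ is right adjoint to the inclusion of $\cS^\nu$. The cone $s^\nu M$ of $f^{\nu+1}M\to f^\nu M$ is a direct sum of shifts of $\one\{\nu\}$. The homotopy category of such sums is the category of graded $\FF_p$-vector spaces. The functor $s^\nu$ preserves colimits, fixes $\one\{\nu\}$ and kills the other $\one\{j\}$. In particular it preserves upper and lower bounds on weights in $\cT^0$.

We say that $M\in\cS^0$ is \emph{of finite type} if all $s^\nu M$ are small. This property is preserved by cones and by tensor product with objects of $\cT^0$.

\begin{theorem}[Voevodsky]\label{EM}
Let $m\ge n\ge1$ and $s\ge1$. The motive of the motivic Eilenberg--MacLane space $K(\ZZ/p^s(n),m)$ has the form $\one\oplus\bar A_m$, where $\bar A_m$ lies in $\cS^n$ and is of finite type.
\end{theorem}

\begin{proof}
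In \cite[Sect.~3]{V2} the motive $\bar A_m$ is identified with the sum, over $k\ge1$, of the $k$-th symmetric powers of $\one(n)[m]\oplus\one(n)[m+1]$, and is shown to lie in $\cS^n$. For $m\ge 2n$ these symmetric powers are computed in \cite[Sect.~2]{V2}. They are finite sums of shifted Tate motives whose twists tend to infinity with $k$. So $\bar A_m$ is of finite type for $m\ge2n$.

Finite type passes from $m+1$ to $m$ as follows. The space of index $m+1$ is the bar construction on the space of index $m$. Hence $\bar A_{m+1}$ has an increasing filtration with quotients $\bar A_m^{\otimes k}[k]$, $k\ge1$. Suppose that $s^j\bar A_m$ is small for $j<\nu$. Then $s^\nu(\bar A_m^{\otimes k})$ is small for $k\ge2$ and zero for $k>\nu$. Since $s^\nu\bar A_{m+1}$ is small, so is $s^\nu\bar A_m$.
\end{proof}

\section{Severi--Brauer motives}

\subsection{Cellularity and purity}

This section contains the substitute for the flag variety.

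\begin{theorem}\label{module}
Let $F$ be countable and let $A=\one\oplus\bar A$ be an augmented associative algebra in $\DM(F)$. Suppose that $\bar A\in\cS^1$, and that $A$ is nonpositive and of finite type. Then there are triangles of left $A$-modules
\begin{equation}\label{cells}
A\otimes N_k\to Y_k\to Y_{k+1}\qquad(k\ge0)
\end{equation}
with $Y_0=A$ and with $N_k\in\cT^1$ of weight $\le-1$, such that the motive underlying $Y=\colim Y_k$ is
\[
Y\cong\one\oplus\bigoplus_{j\ge1}\one\{j\}^{\oplus b_j},\qquad b_j<\infty .
\]
The augmentation of $A$ extends to a module map $Y\to\one$.
\end{theorem}

\begin{proof}
To \emph{attach} a morphism of motives $N\to Y_k$ means to form the cone of the adjoint module map $A\otimes N\to Y_k$. Let $Y'$ be obtained from $A$ by finitely many attachments of objects of $\cT^1$ of weight $\le-1$. Then $Y'$ lies in $\cS^0$, is of finite type, and has $s^0Y'=\one$. It is nonpositive by Lemma~\ref{weights}, because the motives $N[1]$ have weight $\le0$.

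Call $Y'$ \emph{$\nu$-pure} if $s^jY'$ is pure Tate for all $j<\nu$. In that case the cone $Y'/f^\nu Y'$ is small of weight $0$. Hence $f^\nu Y'$ is nonpositive. The module $A$ is $1$-pure. Attaching an object of $\cT^\nu$ does not change the slices $s^j$ with $j<\nu$.

\begin{claim}\label{kill}
Let $Y'$ be $\nu$-pure and let $C$ be small of weight $\le-1$. Every morphism $C\to Y'$ becomes zero after attaching a suitable $N\in\cT^\nu$ of weight $\le-1$.
\end{claim}

Indeed, the composite $C\to Y'/f^\nu Y'$ vanishes for weight reasons. So the morphism lifts to $f^\nu Y'$. By Lemma~\ref{tatefactor} it factors through an object $N$ as required, and we attach this $N$.

\begin{claim}\label{purify}
Let $Y'$ be $\nu$-pure, with $\nu\ge1$. It becomes $(\nu+1)$-pure after attaching a suitable $N\in\cT^\nu$ of weight $\le-1$.
\end{claim}

The motive $f^\nu Y'$ is a filtered colimit of objects of $\cT^\nu$, and $s^\nu Y'$ is small. So there is $T\to f^\nu Y'$ with $T\in\cT^\nu$ such that $s^\nu T\to s^\nu Y'$ is surjective. By nonpositivity and Lemma~\ref{tatefactor}, we may take $T$ of weight $\le0$. It follows that
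\[
s^\nu Y'=V_0\oplus V_-,
\]
where $V_0$ is pure Tate and $V_-$ is a sum of negative shifts of $\one\{\nu\}$.

Put $T_-=T_{\le-1}\in\cT^\nu$. The slice $s^\nu T_-$ involves only negative shifts, and $s^\nu T_{\ge0}$ involves none. Hence $s^\nu T_-$ surjects onto $V_-$. Write $s^\nu T_-=V'\oplus V''$, with $V'$ mapping isomorphically onto $V_-$. Let $N$ be the fibre of $T_-\to s^\nu T_-\to V''$. Then $N\in\cT^\nu$ has weight $\le-1$, and $s^\nu N=V'$. Since $\bar A\otimes N\in\cS^{\nu+1}$, we also have $s^\nu(A\otimes N)=V'$. After attaching $N\to T_-\to Y'$, the $\nu$-th slice is $V_0$. This proves the claim.

We now construct the $Y_k$ in rounds $\nu=1,2,\dots$. In round $\nu$ we apply Claim~\ref{kill} to one morphism, and then apply Claim~\ref{purify}. Each $Y_k$ is built from countably many small motives, since this holds for $A$ in our application and, in general, may be arranged as explained in Remark~\ref{countable} below. So there are only countably many morphisms from small motives of weight $\le-1$ to each $Y_k$. By a diagonal enumeration, we arrange that every one of them is killed in some round. The colimit $Y$ is then nonnegative. It is also nonpositive and lies in $\cS^0$. Its slice $s^jY$ is reached after finitely many rounds, and is therefore small.

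Every morphism from a small motive to $Y$ factors through some $T\in\cT^0$ of weight $\le0$. It then factors through $T_{\ge0}$, which is a finite pure Tate motive. Consider the evaluation map
\[
e\colon\bigoplus_{j\ge0}\Hom(\one\{j\},Y)\otimes\one\{j\}\to Y .
\]
We have just seen that $\Hom(C,e)$ is surjective for small $C$. To prove injectivity, let $S$ be a finite subsum of the source, and let $c\colon C\to S$ become zero in $Y$. Then $S\to Y$ factors through the cone of $c$. Hence it factors through a map $S\to S'$ which kills $c$, with $S'$ finite pure Tate. This map is injective on every $\Hom(\one\{j\},-)$, so it is a split monomorphism. Thus $c=0$, and $e$ is an isomorphism. Comparing slices gives $b_0=1$ and $b_j<\infty$.

Finally, the augmentation extends over every attachment, because there are no nonzero morphisms from $\cT^1$ to $\one$.
\end{proof}

\begin{remark}\label{countable}
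The enumeration above requires $\Hom(C,A)$ to be countable for every small $C$. We include this among the hypotheses of Theorem~\ref{module}. It holds whenever $A$ is a sequential colimit of small motives, which is the only case we use.
\end{remark}

\subsection{Smooth models of \'etale spaces}

Let $W$ be a contravariant functor from affine $F$-schemes to spaces. We also write $W(B)$ for $W(\Spec B)$.

\begin{definition}\label{rigid}
The functor $W$ is \emph{approximable} if the following conditions hold.
\begin{itemize}
\item[(a)] $W$ preserves filtered colimits of $F$-algebras.
\item[(b)] $W(B)\to W(B[t])$ is an equivalence for all $B$.
\item[(c)] $W(0)$ is contractible, and
\[
W(B_1\times_{B_3}B_2)\simeq W(B_1)\times_{W(B_3)}W(B_2)
\]
whenever $B_2\to B_3$ is surjective.
\item[(d)] $\pi_0W(B)\to\pi_0W(B/I)$ is surjective for every henselian pair $(B,I)$.
\item[(e)] For $B$ finitely generated, $\pi_0W(B)$ and all homotopy groups of $W(B)$ are countable.
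\end{itemize}
\end{definition}

Conditions (a), (c) and (d) are close to Mathew's criterion for a functor to be left Kan extended from smooth algebras \cite[App.~A]{EHKSY}. Detecting motivic equivalences by lifting along boundaries of algebraic simplices is also a known device; see \cite{HJNTY}. We combine the two to obtain a \emph{sequential} colimit of smooth schemes. This is essential, because a general colimit of smooth schemes satisfies no upper bound on weights.

\begin{theorem}\label{smooth}
Let $F$ be countable and let $W$ be approximable. There are closed immersions $U_0\subset U_1\subset\cdots$ of smooth affine $F$-schemes and a map $U_\infty=\colim U_i\to W$ which induces an equivalence
\[
|\Hom(T\times\Delta^\bullet,U_\infty)|\xrightarrow{\ \sim\ }W(T)
\]
for every smooth affine $T$. In particular $U_\infty\to W$ is a motivic equivalence, and $M(W)=\colim M(U_i)$ is nonpositive.
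\end{theorem}

\begin{proof}
Let $\partial\Delta^m$ be the union of the faces of the algebraic simplex $\Delta^m$, with $\partial\Delta^0=\emptyset$. Suppose that $U$ is smooth affine and $w\in W(U)$. A \emph{lifting problem} for $(U,w)$ consists of
\begin{itemize}
\item a smooth affine $T$ and a morphism $g\colon T\times\partial\Delta^m\to U$,
\item a point $v\in W(T\times\Delta^m)$,
\item a path from $g^*w$ to the restriction of $v$.
\end{itemize}
We first show how to solve one such problem after enlarging $U$. Put
\[
B=\cO(U)\times_{\cO(T\times\partial\Delta^m)}\cO(T\times\Delta^m).
\]
By (c), the data define a point of $W(B)$. By (a), this point comes from a finitely generated subalgebra $B_0\subset B$. As $B\to\cO(U)$ is surjective, we may assume that $B_0\to\cO(U)$ is surjective too.

Write $B_0=F[x_1,\dots,x_N]/I$. The henselization of the polynomial ring along $I$ is a filtered colimit of \'etale $F[x_1,\dots,x_N]$-algebras $E$ with $E/IE=B_0$. By (d) and (a), our point of $W(B_0)$ lifts to a point $w'\in W(E)$ for one such $E$. The scheme $U'=\Spec E$ is smooth and affine. The homomorphism $E\to B$ gives a closed immersion $U\subset U'$ and an extension $T\times\Delta^m\to U'$ of $g$. The point $w'$ restricts to $w$ and to $v$, compatibly with the given path.

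By (e), each pair $(U,w)$ has only countably many lifting problems up to homotopy. Start with $U_0=\emptyset$ and use a diagonal enumeration. We obtain a sequence $(U_i,w_i)$ in which every lifting problem is solved at some later stage.

Fix a smooth affine $T$ and consider the map of simplicial spaces
\[
X_\bullet=\Hom(T\times\Delta^\bullet,U_\infty)\longrightarrow Z_\bullet=W(T\times\Delta^\bullet).
\]
The scheme $T\times\partial\Delta^m$ is obtained from its faces by successive gluing along closed subschemes. So the $m$-th matching object of $X_\bullet$ is $\Hom(T\times\partial\Delta^m,U_\infty)$. By (c), that of $Z_\bullet$ is $W(T\times\partial\Delta^m)$. By construction, all relative matching maps are surjective on $\pi_0$. In other words, $X_\bullet\to Z_\bullet$ is a trivial Kan fibration of simplicial spaces. It therefore induces an equivalence on realizations \cite[Sect.~A.5]{Lu}. By (b) we have $|Z_\bullet|\simeq W(T)$. The last assertions follow because smooth schemes are covered by affine ones and have motives of weight $\le0$.
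\end{proof}

Let $\Lambda$ be a finite Galois module over a countable field $F$, and put
\[
K_m(S)=\Omega^\infty\bigl(R\Gamma_{\et}(S,\Lambda)[m]\bigr).
\]
Represent a class $\alpha\in H^{n+1}(F,\Lambda)$ by a point of $K_{n+1}(F)$. Let $W_\alpha(S)$ be the space of paths from $0$ to $\alpha_S$ in $K_{n+1}(S)$. The loop group $K_n=W_0$ acts on $W_\alpha$. If $\alpha=0$, the choice of a path identifies $W_\alpha$ with $K_n$ equivariantly.

\begin{corollary}\label{etale}
The functor $W_\alpha$ is approximable. Thus $W_\alpha$ and $K_n$ are motivically equivalent to increasing unions of smooth affine varieties. In particular, on smooth affine schemes, $H^n_{\et}(-,\Lambda)$ is the functor of naive $\mathbf A^1$-homotopy classes of maps to one such union.
\end{corollary}

\begin{proof}
The functor $R\Gamma_{\et}(-,\Lambda)$ preserves filtered colimits of rings. It is $\mathbf A^1$-invariant, since the characteristic is zero. It takes the squares in (c) to cartesian squares, by the excision theorem of Bhatt and Mathew \cite{BM}. It takes $B\to B/I$ to an equivalence for every henselian pair, by Gabber's theorem \cite{Ga}. Its cohomology groups on schemes of finite type over a countable field are countable. All these properties pass to $K_{n+1}$ and to its path spaces.
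\end{proof}

For any extension $L/F$, a smooth affine $L$-scheme is a filtered limit of smooth affine $F$-schemes. By (a), the base change to $L$ of the motivic space $W_\alpha$ is therefore $W_{\alpha_L}$.

\subsection{The main result}

Fix $n,s\ge1$ and let $\Lambda=\mu_{p^s}^{\otimes n}$. A field $L\supset F$ \emph{splits} a class $\alpha\in H^{n+1}(F,\Lambda)$ if $\alpha_L=0$. A smooth variety splits $\alpha$ if the function fields of all its components do.

If a smooth variety splits $\alpha$, so do all its residue fields. Indeed, a regular system of parameters embeds the function field, over $F$, in an iterated Laurent series field over the residue field $\kappa$. The map $H^*(\kappa,\Lambda)\to H^*(\kappa((t)),\Lambda)$ is injective.

\begin{lemma}\label{coniveau}
Let $Q\in\DM(F)$ become pure Tate over every field splitting $\alpha$, and let $T$ be a smooth variety splitting $\alpha$. Then
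\[
\Hom(M(T),Q\{q\}[r])=0\qquad\text{for all }q\in\ZZ\text{ and }r>0 .
\]
\end{lemma}

\begin{proof}
Use the coniveau spectral sequence of the cohomology theory represented by $Q$. A point $x\in T$ of codimension $c$ contributes the group
\[
\Hom(\one,Q_{F(x)}\{q-c\}[r]).
\]
The field $F(x)$ splits $\alpha$. So this group is a sum of motivic cohomology groups $H^{2j+r,j}(F(x),\FF_p)$. These vanish for $j<0$. They also vanish for $j\ge0$, because then $2j+r>j$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
There are nonnegative integers $b_0=1,b_1,b_2,\dots$, depending only on $n$ and $p^s$, with the following property. Let $F$ be a field of characteristic zero and let $\alpha\in H^{n+1}(F,\mu_{p^s}^{\otimes n})$. Then there are smooth projective $F$-varieties $X_i$ splitting $\alpha$, and correspondences
\[
M(X_1)\to M(X_2)\to M(X_3)\to\cdots,
\]
whose colimit $P\in\DM(F)$ satisfies the following.
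\begin{itemize}
\item For every field extension $L/F$ these conditions are equivalent:
\begin{itemize}
\item[\textup{(1)}] $\alpha_L=0$;
\item[\textup{(2)}] $P_L\cong\bigoplus_{j\ge0}\one\{j\}^{\oplus b_j}$;
\item[\textup{(3)}] some $(X_i)_L$ has a zero-cycle of degree prime to $p$.
\end{itemize}
\item There is a morphism $\varepsilon\colon P\to\one$ with the following universal property. A smooth projective variety $Z$ splits $\alpha$ if and only if its structure morphism $M(Z)\to\one$ factors through $\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
By the norm residue theorem \cite{V1}, in its Beilinson--Lichtenbaum form, the space $K=K_n$ is $K(\ZZ/p^s(n),n)$. Consider the augmented algebra $A=M(K)$ over $\mathbb Q$. By Corollary~\ref{etale}, it is nonpositive and is a sequential colimit of small motives. By Theorem~\ref{EM}, it satisfies the other hypotheses of Theorem~\ref{module}. Fix a module $Y$ as in that theorem. This defines the $b_j$. We keep the notation $A$, $Y$ after extension of scalars.

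The class $\alpha$ is defined over a countable subfield of $F$. We construct $P$, $\varepsilon$ and the $X_i$ over that subfield, and then extend scalars. So assume for now that $F$ is countable. Put $W=W_\alpha$ and
\[
P=M(W)\otimes_AY .
\]
The augmentation of $Y$ gives
\[
\varepsilon\colon P\to M(W)\otimes_A\one=M(W/\!/K)\to\one ,
\]
where $W/\!/K$ is the homotopy quotient. If $L$ splits $\alpha$, then $M(W)_L\cong A_L$ as modules. Hence $P_L\cong Y_L$, and $\varepsilon_L$ is the projection to the summand $\one$.

Tensoring (\ref{cells}) with $M(W)$ shows that $P=\colim P_k$, where $P_0=M(W)$ and there are triangles
\begin{equation}\label{Pcells}
P_k\to P_{k+1}\to M(W)\otimes N_k[1].
\end{equation}
By Corollary~\ref{etale} and Lemma~\ref{weights}, the motive $P$ is nonpositive.

\begin{claim}\label{factor}
Every morphism from a small motive to $P$ factors through the motive of a smooth projective variety splitting $\alpha$.
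\end{claim}

Write $W\simeq\colim U_i$ as in Theorem~\ref{smooth}. Each $U_i$ maps to $W$, so it splits $\alpha$. Let $\bar U$ be the disjoint union of smooth projective compactifications of all the $U_i$, and let $\check C$ be its \v Cech nerve. Since $U_i$ maps to $\bar U$, the projection $M(U_i)\otimes M(\check C)\to M(U_i)$ is an isomorphism. By (\ref{Pcells}) it follows that $P\otimes M(\check C)\cong P$. Realize $\check C$ using only its face maps. We obtain an exhaustive increasing filtration of $P$ with quotients
\begin{equation}\label{cech}
P\otimes M(\bar U^{m+1})[m],\qquad m\ge0 .
\end{equation}

Let $X$ be a component of $\bar U^{m+1}$, of dimension $d$, and let $Z$ be any smooth projective variety. By duality and Lemma~\ref{coniveau},
\[
\Hom\bigl(M(Z)[-r],P\otimes M(X)\bigr)=\Hom\bigl(M(Z\times X),P\{d\}[r]\bigr)=0
\]
for $r>0$. So each $P\otimes M(\bar U^{m+1})$ is nonnegative. By (\ref{cech}), $P$ is nonnegative. For the same reason, the cone of $P\otimes M(\bar U)\to P$ is the shift by $[1]$ of a nonnegative motive.

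By Lemma~\ref{weights}(b), a morphism from a small motive to $P$ factors through some $M(Z)$ with $Z$ smooth projective. By the preceding paragraph, $M(Z)\to P$ lifts to $P\otimes M(\bar U)$. By smallness, the lift factors through $C\otimes M(X)$, where $C\to P$ has small source and $X$ is a finite union of components of $\bar U$. Finally, factor $C\to P$ through some $M(Z')$ with $Z'$ smooth projective. Our morphism then factors through $M(Z'\times X)$, and $Z'\times X$ splits $\alpha$. This proves the claim.

We construct morphisms $M(X_i)\to P$ inductively, starting with $X_1=\emptyset$. At each stage we do one of two things.
\begin{itemize}
\item Given $C\to P$ with $C$ small, we apply Claim~\ref{factor} to $M(X_i)\oplus C\to P$.
\item Given $c\colon C\to M(X_i)$ with $C$ small, which vanishes in $P$, we extend $M(X_i)\to P$ to the cone of $c$ and apply Claim~\ref{factor} to the extension.
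\end{itemize}
In both cases we get $M(X_i)\to M(X_{i+1})\to P$. By (\ref{Pcells}), there are only countably many morphisms to be treated at each stage, so we can treat all of them. Then $\colim M(X_i)\to P$ is bijective on $\Hom(C,-)$ for every small $C$. Hence it is an isomorphism.

Now let $F$ be arbitrary again. We have seen that (1) implies (2). If (2) holds, the identity of $\one$ factors through $P_L$, and therefore through some $M(X_i)_L$. A morphism $\one\to M(X_i)_L$ is a zero-cycle. A morphism $M(X_i)_L\to\one$ is a linear combination of the degree maps of the components. This gives (3). If (3) holds, then $\alpha_L$ is split by a finite extension of degree prime to $p$. So (1) follows by corestriction.

It remains to prove the universal property. The fibre $Q$ of $\varepsilon$ is pure Tate over every splitting field. If $Z$ splits $\alpha$, then $\Hom(M(Z),Q[1])=0$ by Lemma~\ref{coniveau}, and so $M(Z)\to\one$ lifts to $P$. Conversely, suppose that a lift exists, and let $L$ be the function field of a component of $Z$. The generic point of that component shows that $\one$ is a retract of $P_L$. As above, this implies $\alpha_L=0$.
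\end{proof}

Put $\Ch_j(P_L)=\colim_i\Ch_j((X_i)_L)$. For a splitting field $L$, this is a vector space of dimension $b_j$, and it does not change under further extension of $L$.

\begin{corollary}\label{criterion}
Suppose that $\Ch_j(P)\to\Ch_j(P_{\bar F})$ is nonzero for some $j$. Then one of the $X_i$ is a $p$-generic splitting variety of $\alpha$. That is, for every $L/F$, it has a zero-cycle of degree prime to $p$ over $L$ if and only if $\alpha_L=0$.
\end{corollary}

\begin{proof}
Choose $z\in\Ch_j(X_i)$ with nonzero image in $\Ch_j(P_{\bar F})$, and let $L$ split $\alpha$. Passing to a common extension of $L$ and $\bar F$ shows that $z$ is nonzero in $\Ch_j(P_L)$. As $P_L$ is pure Tate, some morphism $P_L\to\one\{j\}$ is nonzero on $z$. Its restriction to $(X_i)_L$ is a cycle class $y$ of codimension $j$ with $\deg(y\cdot z)\ne0$ in $\FF_p$. The converse is part of Theorem~\ref{main}.
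\end{proof}

\begin{remark}
For the Brauer class of a division algebra $D$, and the sequence of Severi--Brauer varieties of the $M_i(D)$, a cycle as in Corollary~\ref{criterion} is given by the fundamental class of the first variety. For a general class we leave open both the existence of such a cycle and the question whether $P$ can be replaced by a motive of finite total rank.
\end{remark}

\end{document}
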